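\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CN}{{\cal N}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CS}{{\cal S}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\begin{document}

\centerline{\Large\bf Giant Gravitons in the $(2,0)$ Theory at Finite $N$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Spherical membranes in ${\rm AdS}_7\times{\rm S}^4$ have been proposed to be dual to operators of the $(2,0)$ theory whose Coulomb branch expectation values are subdeterminants. We make this proposal quantitative using the $W_N$ chiral algebra of the theory. We obtain three results: (a) a manifestly positive integral formula for the inverse matrix of half-BPS two-point functions, exact for every $N$ and every charge; (b) a proof that the squared overlap of the subdeterminant of charge $n$ with the exact single-particle state exceeds $\pi/4$ for all $n\le N$; and (c) a proof that this overlap tends to one for giant gravitons of any size, together with the asymptotic norm of the state.
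\end{abstract}

\section{Introduction}

A graviton with enough angular momentum on the sphere of an ${\rm AdS}\times{\rm S}$ background is better described as a brane~\cite{MST}. In ${\rm AdS}_7\times{\rm S}^4$ with $N$ units of flux, a graviton of charge $n$ becomes a spherical M2-brane whose radius is $n/N$ times that of the ${\rm S}^4$. The dual field theory must therefore contain one distinguished half-BPS operator for each $n\le N$.

Balasubramanian, Berkooz, Naqvi and Strassler~\cite{BBNS} proposed that giant gravitons are created by subdeterminants. In four dimensions they tested this by showing that the subdeterminant is nearly orthogonal to two particular products of lighter operators. In the $(2,0)$ theory no such test was available. There they used a Matrix model with one unit of lightcone momentum to argue that the operator of charge $N-2$ has a subdeterminant as its expectation value.

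The four-dimensional problem has since been solved. Schur polynomials diagonalize the half-BPS two-point function at finite $N$~\cite{CJR}, and its inverse is known as a character sum~\cite{Brown} and as a matrix integral~\cite{BW}. The single-particle operator, defined by orthogonality to all products, is known explicitly and approaches the subdeterminant for nearly maximal giants~\cite{SPO}.

Less is known in six dimensions. The protected chiral algebra~\cite{BRvR} gives an algorithm for half-BPS correlators. It has been applied at fixed charges, most recently to composite operators~\cite{Woolley,APW}, and at large charge in the rank one theory~\cite{HSW}. Miura operators are also known to describe M2--M5 intersections in twisted M-theory~\cite{GR,HJ}. But a giant graviton mixes with a number of multi-particle operators that grows like $e^{c\sqrt N}$. To our knowledge, neither its norm nor its orthogonality to these operators has been obtained.

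In this paper we compute the inverse of the full matrix of half-BPS two-point functions of the $(2,0)$ theory, for all $N$ and all charges. We then use it to test the proposal against all multi-particle states at once. Let $O_n$ be the operator whose expectation value, for fivebranes at $x_1,\dots,x_N$, is the subdeterminant
\[
e_n(x)=\sum_{j_1<\dots<j_n}x_{j_1}\cdots x_{j_n}\,.
\]
Let $S_n$ be its component orthogonal to every product of half-BPS operators of lower charge. Thus $S_n$ is the single-particle operator in the sense of~\cite{SPO}, and $\|S_n\|^2/\|O_n\|^2$ is the squared overlap of the two normalized states. Define
\begin{equation}
\CN_n=4^{n-1}\binom{2n-2}{n-1}^{-1}\frac{(N+n-1)!}{(N-n)!}\,,\qquad
q_n=\prod_{k=1}^{n-1}\frac{4k(k+1)}{(2k+1)^2}\,.
\end{equation}
By Wallis' formula $q_n$ decreases to $\pi/4$. We will prove that for all $1\le n\le N$,
\begin{equation}
\CN_n\;\le\;\|S_n\|^2\;\le\;\|O_n\|^2\;\le\;\frac{\CN_n}{q_n}\;<\;\frac4\pi\,\CN_n\,.
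\label{main1}
\end{equation}
We will also prove that for each fixed $\nu>0$, uniformly in $\nu N\le n\le N$ as $N\to\infty$,
\begin{equation}
\frac{\|S_n\|^2}{\|O_n\|^2}\to1\,,\qquad
\|O_n\|^2=\big(1+o(1)\big)\,4\sqrt{\frac n\pi}\;\frac{(N+n-1)!}{(N-n)!}\,.
\label{main2}
\end{equation}
So the subdeterminant of any macroscopic size is asymptotically orthogonal to every multi-particle state. These are theorems about the $W_N$ algebra. Their six-dimensional meaning rests on two inputs, stated below, which we do not derive.

In Sec.~\ref{tools} we describe half-BPS operators in the chiral algebra and set up a contour integral calculus. Sec.~\ref{chains} derives the exact two-point formula. In Sec.~\ref{single} we prove (\ref{main1}) and (\ref{main2}) and check them at low charge. Sec.~\ref{disc} lists open problems. Two appendices contain the contour deformation and the estimates.

\section{Half-BPS operators without a Lagrangian}
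\label{tools}

\subsection{The chiral algebra}

Take $N$ free currents $X_j(u)=\sum_k a^j_ku^{-k-1}$ with $[a^j_k,a^{j'}_{k'}]=k\,\delta^{jj'}\delta_{k+k',0}$ and vanishing zero modes. The Miura transformation
\begin{equation}
(2i\partial+X_1)\cdots(2i\partial+X_N)=\sum_{k=0}^N U_k\,(2i\partial)^{N-k}
\end{equation}
defines fields $U_1,\dots,U_N$ that freely generate a chiral algebra $V$. It is the product of the current algebra of $U_1$, with modes $a_k=\sum_ja^j_k$, and the $W_N$ algebra with $c=4N^3-3N-1$. We write $L_k$ for the Virasoro modes of $V$.

The {\it symbol} of a state $v\in V$ is the polynomial
\begin{equation}
\sigma(v)(x)=\langle0|\,e^{\sum_jx_ja^j_1}\,|v\rangle\,,
\end{equation}
obtained by setting $X_j=x_j$ and dropping derivatives. It is multiplicative on normal ordered products, and $\sigma(U_k)=e_k$. Its kernel is therefore spanned by the monomials in the $U_k$ that contain a derivative.

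\paragraph{First input: } We assume the conjecture of~\cite{BRvR}. It states that $V$ is the protected chiral algebra of $N$ fivebranes, including their center of mass, and that its generators come from the free generators of the half-BPS ring. Two-point functions then become the non-degenerate symmetric bilinear form $(\ ,\ )$ on $V$ in which the vacuum has unit norm and Hermitian quasi-primary generators obey $W_k^T=W_{-k}$.

An operator of weight $n$ in $V$ has R-charge at most $n$, with equality exactly when it is half-BPS. Monomials with a derivative have smaller R-charge. Monomials without one have linearly independent half-BPS components, namely the products in the ring. Since different R-symmetry representations are orthogonal, the half-BPS operators form the orthogonal complement of $\ker\sigma$. The symbol identifies them, as a ring, with symmetric polynomials in $x$. We define $O_n$ as the half-BPS operator with symbol $e_n$.

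\paragraph{Second input: } We interpret the symbol as the Coulomb branch expectation value, up to a common rescaling of the $x_j$. This is the identification that turns the Miura operator into the Seiberg--Witten curve in the AGT correspondence~\cite{AGT}. It is used only to recognize $O_n$ as the operator of~\cite{BBNS}.

\paragraph{The center of mass: } The Hilbert space factorizes, so the projection of $O_n$ onto the interacting $A_{N-1}$ theory is the operator $\hat O_n$ with symbol $e_n(x_j-\frac1N\sum x)$. For $n\ge2$ the operator $S_n$ lies in the interacting theory and is a projection of $\hat O_n$. Hence $\|S_n\|\le\|\hat O_n\|\le\|O_n\|$, and (\ref{main1}) and (\ref{main2}) hold for $\hat O_n$ as well.

\paragraph{The problem: } Let $f_i$ be a real basis of symmetric polynomials of degree $n$, and let $G_{ij}$ be the matrix of two-point functions of the corresponding operators. We want
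\begin{equation}
K_n(x,x')=\sum_{i,j}(G^{-1})^{ij}f_i(x)f_j(x')\,.
\end{equation}
Let $v_x$ be the weight $n$ state with $(v_x,v)=\sigma(v)(x)$ for all $v$ of weight $n$. It is orthogonal to $\ker\sigma$, so it is half-BPS, and
\begin{equation}
K_n(x,x')=(v_x,v_{x'})=\sigma(v_x)(x')\,.
\label{Kv}
\end{equation}
The state $v_x$ is an irregular vector~\cite{Gaiotto} in the vacuum module. The difficulty is that $(\ ,\ )$ is not the free field inner product.

\subsection{A contour integral calculus}

Consider the operator
\begin{align}
\CC={}&\frac i4\sum_j\sum_{k,k'>0}\big(a^j_{-k}a^j_{-k'}a^j_{k+k'}+a^j_{-k-k'}a^j_ka^j_{k'}\big)\nonumber\\
&+\sum_j\sum_{k>0}\Big(\frac{k+1}2-j\Big)a^j_{-k}a^j_k+\sum_{j'<j}\sum_{k>0}k\,a^j_{-k}a^{j'}_k\,.
\label{C}
\end{align}
Expanding the Miura operator shows that
\[
\CC=\tfrac i4W_0+\tfrac12\sum_{k>0}(k+1)a_{-k}a_k-L_0\,,\qquad W=U_3-(U_1U_2)+\tfrac13(U_1(U_1U_1))\,.
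\]
So $\CC$ preserves $V$ and $\CC^T=\CC$. For a polynomial $h$ put $E[h]=h({\rm ad}\,\CC)\,a_{-1}$ and $F[h]=E[h]^T$. In particular $E[1]=a_{-1}$ and $E[z]=\frac i2L_{-1}$.

We use one known theorem: these operators represent the affine Yangian of ${\mathfrak{gl}}_1$, here with parameters $(\frac12,\frac12,-1)$~\cite{SV,MO}; see~\cite{Yangian} for this presentation. We need only the relations
\begin{equation}
[F[h],E[h']]=\oint\frac{dz}{2\pi i}\,h(z)h'(z)\psi(z)\,,\qquad
\psi(z)E[h]=E[\varphi_zh]\,\psi(z)\,,
\label{Y}
\end{equation}
where $\psi(z)=1+O(1/z)$, everything is expanded at $z=\infty$, and
\begin{equation}
\varphi_z(w)=\frac{\xi(z-w)}{\xi(w-z)}\,,\qquad
\xi(u)=\frac{(u+\frac12)(u-1)}{u\,(u-\frac12)}\,.
\end{equation}
The relations are polynomial in the parameters, so they hold at our special values. Since $\CC a_{-1}|0\rangle=0$, we have $\psi(z)|0\rangle=(1+N/z)|0\rangle$.

\paragraph{The states span: } The span of the states $E[h_1]\cdots E[h_n]|0\rangle$ is preserved by $\CC$, $a_{\pm1}$ and $L_{\pm1}$. Taking commutators, it is preserved by all $a_k$. It is then preserved by all $L_k$, because $[\CC,a_k]+\frac{ik}2L_k$ is a multiple of $a_k$, and hence by $W_0$ and all $W_k$. Now $W_{-1}$ acts on symbols as $\sum x_j^2\partial_j$. So the subalgebra generated by $U_1$, the stress tensor and $W$ contains fields whose symbols are all the power sums $p_k=\sum x_j^k$. Such fields generate $V$, and the span is all of $V$.

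\paragraph{Shuffle products: } For symmetric functions of $k$ and $n-k$ variables define the associative product
\begin{equation}
(f*g)(z_1,\dots,z_n)=\sum_{|I|=k}f(z_I)\,g(z_{I^c})\prod_{i\in I,\,j\notin I}\xi(z_i-z_j)\,.
\end{equation}
Let $\CS_n$ be the span of the {\it words} $h_1*\cdots*h_n$ in one-variable polynomials. Suppose that the only singularity of $\phi$ in $|z|\le2n$ is a simple pole at $0$, and set
\begin{equation}
\langle f,h_1*\cdots*h_n\rangle_\phi=\oint\prod_i\frac{dz_i}{2\pi i}\,h_i(z_i)\phi(z_i)\;\frac{f(z_1,\dots,z_n)}{\prod_{i<j}\xi(z_j-z_i)}\,,
\label{pair}
\end{equation}
with $|z_i|=2(n-i)+1$. This is the usual shuffle pairing~\cite{Negut}. It is a finite sum of residues at points of $\frac12{\mathbb Z}$.

Associate to the word $f=h_1*\cdots*h_n$ the state $|f\rangle=E[h_1]\cdots E[h_n]|0\rangle$. From the definition of the product,
\begin{equation}
\frac{f(z,\cdot\,)}{\prod_j\xi(z_j-z)}=\sum_kh_k(z)\;h_1*\cdots*h_{k-1}*(\varphi_zh_{k+1})*\cdots*(\varphi_zh_n)\,.
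\label{peel}
\end{equation}
Commuting $F[h]$ to the right with (\ref{Y}) gives this same sum, integrated against $h(z)(1+N/z)$. Iterating,
\begin{equation}
(|f\rangle,|g\rangle)=\langle f,g\rangle_{1+N/z}\,.
\label{form}
\end{equation}
This pairing is symmetric for every $N$ and polynomial in $N$, so $\langle\ ,\ \rangle_{1/z}$ is symmetric too. In particular it depends on each word only through the function it defines. The same holds for general $\phi$, since $z\phi(z)$ can be replaced by a polynomial that matches it to high order at the poles.

\section{Two-point functions are sums over chains}
\label{chains}

\subsection{The symbol as a contour integral}

Define
\begin{equation}
d(u)=\frac{u^2-1}{u^2-\frac14}\,,\qquad d_n=\prod_{i<j}d(z_i-z_j)\,,\qquad D(t)=\sum_{n\ge0}t^nd_n\,.
\end{equation}
The $d_n$ are the rational version of the commuting elements of~\cite{FHHSY}. We derive the properties that we need. Let $\sa=1$ and $\sbb=z$ be one-variable functions, and put
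\[
\zeta(u)=\frac{\xi(u)}{d(u)}=1+\frac1{4u(u+1)}=\zeta(-u-1)\,.
\]
The residues of $\prod_j\zeta(u-z_j)$ sum to $0$, and those of $u\prod_j\zeta(u-z_j)$ sum to $n/4$. After multiplication by $d_n$, these two statements read
\begin{equation}
[\sa,D]=0\,,\qquad \partial_tD=[\sbb,D]+\sa*D\,,
\label{Deq}
\end{equation}
where commutators refer to $*$. So $d_n\in\CS_n$. The commutator $Z=[D(s),D(t)]$ obeys $(\partial_s+\partial_t)Z=[\sbb,Z]+2\sa*Z$ and vanishes at $t=0$. By induction on the degree, $Z=0$.

Now set $H(x)=D(x_1)*\cdots*D(x_N)$, which is symmetric in $x$. Its degree $n$ part is a sum over colorings $c:\{1,\dots,n\}\to\{1,\dots,N\}$,
\begin{equation}
H_n(x;z)=\sum_c\;\prod_ix_{c(i)}\prod_{c(i)<c(j)}\xi(z_i-z_j)\prod_{i<j,\;c(i)=c(j)}d(z_i-z_j)\,.
\label{H}
\end{equation}
We claim that for all $g\in\CS_n$,
\begin{equation}
\sigma(|g\rangle)(x)=\langle g,H_n(x)\rangle_{1/z}\,.
\label{symbol}
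\end{equation}

We use induction on $n$ and $N$; the cases $n=0$ and $N=0$ are trivial. Every term of (\ref{C}) that involves the $N$th boson contains one of its creation operators. So setting $x_N=0$ reduces the left side to the case $N-1$. The same is true of the right side, since $D(0)=1$.

Next apply $\sum_j\partial_j$. The left side becomes $\sigma(F[1]|g\rangle)$. On the right, (\ref{Deq}) gives
\[
\sum_j\partial_jH=(\sbb+N\sa)*H-H*\sbb\,.
\]
The last term drops out, because the innermost integral in (\ref{pair}) then has no pole. In the first term, the outermost integral has weight $(z+N)/z$, which is the action of $F[1]$ on $g$. By induction on $n$ the two derivatives agree. The difference of the two sides of (\ref{symbol}) is thus translation invariant and vanishes at $x_N=0$, so it is zero.

\subsection{The exact formula}

A {\it chain} of length $k$ and center $w$ is the set
\[
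\{w-\tfrac{k-1}2,\;w-\tfrac{k-3}2,\;\dots,\;w+\tfrac{k-1}2\}\,,
\]
a Bethe string in the language of integrable models. Consider configurations $z=(z_1,\dots,z_n)$ made of $r$ chains with lengths $\lambda_a$ and imaginary centers $iy_a$. Give them the positive measure
\begin{equation}
\int d\mu_n=\sum_{r\ge1}\frac1{r!}\sum_{\lambda_1+\dots+\lambda_r=n}\int\prod_a\frac{dy_a}{2\pi\lambda_a}\prod_{a<b}\frac{4y_{ab}^2+(\lambda_a-\lambda_b)^2}{4y_{ab}^2+(\lambda_a+\lambda_b)^2}\,,
\label{mu}
\end{equation}
where $y_{ab}=y_a-y_b$. Our first result is that for every $N$ and $n$,
\begin{equation}
\boxed{\;K_n(x,x')=\int d\mu_n\;\frac{H_n(x;z)\,H_n(x';z)}{\prod_{i=1}^n\left|\frac N2+z_i\right|^2}\;}
\label{K}
\end{equation}
with only chains of length at most $N$ contributing.

\paragraph{The wavefunctions: } Since $\xi(1)=d(1)=0$, the colors in (\ref{H}) must increase strictly from left to right along each chain. So $H_n$ vanishes if a chain is longer than $N$; this is the stringy exclusion principle. On a single chain,
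\begin{equation}
H_n=\theta_n\,e_n(x)\,,\qquad\theta_n=\prod_{s=1}^{n-1}\xi(-s)^{n-s}=\frac{n!}{(2n-1)!!}\,,\qquad\frac{\theta_n^2}n=4^{1-n}q_n\,.
\label{theta}
\end{equation}
Thus {\it one chain is exactly one subdeterminant}. For widely separated chains, $H_n\to\prod_a\theta_{\lambda_a}e_{\lambda_a}(x)$.

The appendices show that $H_n$ is regular and bounded on chains. It is also real for real $x$. Indeed, the reflection $z\to-z$ reverses shuffle products and fixes $d_n$, so it fixes $H_n$, and each configuration is invariant under $z\to-\bar z$.

\paragraph{Derivation: } The main step is the following identity, proved in Appendix~\ref{deform}. Let $\chi(z)=(1+z/L)^{-2p}$ be a regulator, with $p$ and $L$ large. Let $\phi$ be rational and bounded at infinity, with a simple pole at $0$ and no other pole in $\re z\ge-\gamma-2n$, where $\gamma\ge2n$. Then
\begin{equation}
\langle f,g\rangle_{\phi\chi}=(-1)^n\int d\mu_n\,\Big[fg\prod_i\phi(z_i)\chi(z_i)\Big]_{z\to z-\gamma}\,.
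\label{chainformula}
\end{equation}

For $m>4n$ define the functional $\kappa_m(g)=\langle H_n(x),g\rangle_{1/z(z+m)}$. It is a sum of residues, so it is rational in $m$. Apply (\ref{chainformula}) with $\gamma=m/2$. The weight becomes $\prod_i(m^2/4-z_i^2)^{-1}$, which equals $\prod_i|m/2+z_i|^{-2}$ on chains. Only chains of length at most $N$ occur, so the right side continues analytically to all $m>N-1$ that are small compared to $L$. Hence $\kappa_m(g\prod\chi(z_i))$ has no pole at $m=N$.

The $\kappa_m$ are functionals on the quotient of $\CS_n$ by the null vectors of $\langle\ ,\ \rangle_{1/z}$. This quotient is finite dimensional, and multiplication by $\prod\chi(z_i)$ is invertible on it. Therefore $\kappa_N$ exists and equals $\langle g_x,\cdot\,\rangle_{1/z}$ for some $g_x\in\CS_n$.

By definition $\kappa_m(g\prod(z_i+m))=\langle H_n(x),g\rangle_{1/z}$. Setting $m=N$ and using (\ref{form}) and (\ref{symbol}), we find $(|g_x\rangle,|g\rangle)=\sigma(|g\rangle)(x)$ for all $g$. So $v_x=|g_x\rangle$, and (\ref{Kv}) gives $K_n(x,x')=\kappa_N(H_n(x'))$.

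Finally, take $g=H_n(x')$ in (\ref{chainformula}). Since $H_n$ is bounded and translation invariant in $z$, dominated convergence lets us send $L\to\infty$. Continuing to $m=N$ gives (\ref{K}).

\paragraph{Summary: } The inverse two-point function is a positive sum over ways of dividing the charge among chains. Each chain carries a subdeterminant and one real parameter. The wavefunctions (\ref{H}) know about $N$ only through the number of variables $x_j$.

\section{Single particles are subdeterminants}
\label{single}

Let $1\le n\le N$. A real linear functional $\ell$ on symmetric polynomials of degree $n$ has dual norm $\|\ell\|^2=(\ell\otimes\ell)K_n$. By (\ref{K}),
\begin{equation}
\|\ell\|^2=\int d\mu_n\;\frac{\ell(H_n)^2}{\prod_i|\frac N2+z_i|^2}\,.
\label{dual}
\end{equation}
Let $\ell_n$ be the functional that kills all products and has $\ell_n(e_n)=1$. It is represented by $S_n/\|S_n\|^2$. Therefore
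\begin{equation}
\|O_n\|^2=\sup_\ell\frac{\ell(e_n)^2}{\|\ell\|^2}\,,\qquad\|S_n\|^2=\frac1{\|\ell_n\|^2}\,.
\label{var}
\end{equation}

\subsection{A probability distribution on chains}

Define $P_n$ by $\log D(t)=\sum_nP_nt^n/n$, with the logarithm taken in the shuffle algebra. Then $H=\exp\sum_kp_k(x)P_k/k$. Since $\ell_n(p_n)=(-1)^{n-1}n$, we have $\ell_n(H_n)=(-1)^{n-1}P_n$.

The function $P_n$ is translation invariant. Write $d\mu_n=d\bar\mu_n\,dy/2\pi$, where $y$ is a common shift of all the $y_a$. We claim that
\begin{equation}
d\Prob_n=4^{n-1}P_n^2\,d\bar\mu_n
\label{prob}
\end{equation}
is a probability measure. Appendix~\ref{graphs} shows that its mass is finite.

Equation (\ref{Deq}) gives $P_1=\sa$ and $nP_{n+1}=[\sbb,P_n]$. Hence $|P_n\rangle=(i/2)^{n-1}a_{-n}|0\rangle$. By (\ref{form}),
\[
\langle P_n,P_n\rangle_{1+m/z}=(-\tfrac14)^{n-1}\,n\,m
\]
for all positive integers $m$, and so for all $m$. Now apply (\ref{chainformula}) with $\phi=1+m/z$ and extract the term linear in $m$. The $y$ integral can be closed on the poles of $\sum_i1/z_i$, and the result is
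\[
(-1)^{n-1}\int d\bar\mu_n\,P_n^2\sum_i\prod_j\chi(z_j-z_i)\,.
\]
As $L\to\infty$ the sum tends to $n$ and stays bounded. So $\int d\bar\mu_nP_n^2=4^{1-n}$, as claimed. By (\ref{theta}), the probability of a single chain is $q_n$.

For a configuration $z$ put
\[
I(z)=\int\frac{dy}{2\pi}\prod_i\big|\tfrac N2+z_i+iy\big|^{-2}\,,
\]
and let $I_n$ be its value on a single chain. We will see that $I_n=4^{n-1}/\CN_n$. Then (\ref{dual}) and (\ref{var}) give the exact expression
\begin{equation}
\frac{\CN_n}{\|S_n\|^2}=\int d\Prob_n\;\frac{I(z)}{I_n}\,.
\label{expect}
\end{equation}
The measure $\Prob_n$ does not depend on $N$.

\subsection{Bounds at finite $N$}

Feynman parameters and Parseval's identity give
\begin{equation}
I(z)=\int_0^\infty dt\;e^{-Nt}\,|\Phi_z(t)|^2\,,\qquad
\Phi_z(t)=t^{n-1}\int_{u_i\ge0,\;\sum u_i=1}du\;e^{-t\sum_iu_iz_i}\,.
\label{Phi}
\end{equation}
For a single chain centered at the origin, $\Phi=(2\sinh\frac t2)^{n-1}/(n-1)!$. The integral is then a beta function,
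\begin{equation}
I_n=\binom{2n-2}{n-1}\frac{(N-n)!}{(N+n-1)!}=\frac{4^{n-1}}{\CN_n}\,.
\label{In}
\end{equation}

\paragraph{The upper bound: } Keep only the single chain in (\ref{dual}). By (\ref{theta}), every $\ell$ satisfies
\[
\|\ell\|^2\ge4^{1-n}q_nI_n\,\ell(e_n)^2\,.
\]
So $\|O_n\|^2\le\CN_n/q_n$.

\paragraph{The lower bound: } We have $|\Phi_z|\le\Phi_{\re z}$, so moving all centers to the origin can only increase $I$. For real $z$, the function $\Phi_z$ is symmetric and convex in $z$, so it increases under majorization.

Take chains centered at the origin with total length $\Lambda$. Choose $m_a$ points from the $a$th chain, with $m=\sum m_a$. Their sum is at most
\[
\tfrac12\sum_am_a(\lambda_a-m_a)\le\tfrac12\,m(\Lambda-m)\,,
\]
and the right side is the sum of the $m$ largest points of one centered chain of length $\Lambda$. Thus merging any set of centered chains into one can only increase $I$. In particular $I(z)\le I_n$, and (\ref{expect}) gives $\|S_n\|^2\ge\CN_n$. This completes the proof of (\ref{main1}).

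\subsection{Large giants}

Let $\lambda_{\max}$ be the length of the longest chain. We show that for $n\ge\nu N$ only the single chain survives in (\ref{expect}). Large fragments are suppressed by their weight, and small fragments are improbable.

\paragraph{Large fragments: } Suppose that $n-\lambda_{\max}\ge k_0$ and $n\ge3k_0$. The chains can then be divided into two groups of total lengths $j\ge k\ge k_0$. (If $\lambda_{\max}\ge k_0$, let the longest chain be one group. Otherwise collect chains until the total first reaches $k_0$.)

Merge each group into one centered chain. Bound the factor of the shorter chain by its value at $y=0$. With $s$ running over the points of that chain, (\ref{In}) gives
\[
\frac{I(z)}{I_n}\le\frac{I_j}{I_n}\prod_s\frac4{N^2-4s^2}
=\prod_{m=j}^{n-1}\frac{N^2-m^2}{1-\frac1{2m}}\;\prod_s\frac1{N^2-4s^2}\,.
\]
Since $k\le j$, we have $\prod_m(1-\frac1{2m})\ge\frac12$. Pair the $k$ values of $m$ with the $k$ values of $s$. Since $m>2|s|$, each pair contributes at most $e^{-(m^2-4s^2)/N^2}$. Moreover
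\[
\sum m^2-\sum4s^2\ge kj^2-\tfrac13k^3\ge\tfrac16kn^2\,.
\]
Hence
\begin{equation}
\frac{I(z)}{I_n}\le2\exp\Big(-\frac{k_0\,n^2}{6N^2}\Big)\,.
\label{big}
\end{equation}

\paragraph{Small fragments: } In Appendix~\ref{graphs} we prove that for each fixed $k\ge1$ and all large $n$,
\begin{equation}
\Prob_n(\lambda_{\max}=n-k)\le C_k/n\,.
\label{small}
\end{equation}
For these configurations we simply use $I\le I_n$.

Combining the two estimates, for $n\ge\nu N$ we obtain
\[
q_n\le\frac{\CN_n}{\|S_n\|^2}\le q_n+\frac1n\sum_{k<k_0}C_k+2e^{-k_0\nu^2/6}\,.
\]
Let $N\to\infty$ and then $k_0\to\infty$. This gives $\|S_n\|^2/\CN_n\to4/\pi$. Together with (\ref{main1}) and Stirling's formula, it proves (\ref{main2}).

In the opposite limit, with $n$ fixed and $N\to\infty$, small $t$ dominates (\ref{Phi}) and $I(z)/I_n\to1$. By dominated convergence $\|S_n\|^2/\CN_n\to1$. So the constants $1$ and $4/\pi$ in (\ref{main1}) are both optimal.

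\subsection{Checks and comparisons}

\paragraph{Charge two: } Here $P_2=-2/(4z_{12}^2-1)$. The one-chain and two-chain terms of (\ref{dual}) are elementary integrals, and they give
\[
\frac1{\|S_2\|^2}=\frac4{9N(N^2-1)}+\frac{2(N+2)}{9N(N+1)(2N+1)^2}=\frac2{4N^3-3N-1}\,.
\]
This is $2/c$, as it must be, because $-S_2$ is the stress tensor of $W_N$.

\paragraph{Charge three: } The known norm of the spin three primary~\cite{quadratic} is, in our conventions, $\|S_3\|^2=2(N-1)(N-2)(N+1)^2(2N+1)^2/3N$. Thus
\[
\frac{\|S_3\|^2}{\CN_3}=1+\frac{5N+1}{4N^2(N+2)}\,.
\]
This decreases to $1$ at large $N$. At $N=2$, where the state becomes null and the single chain dominates, it equals $75/64$, which is exactly $1/q_3$.

\paragraph{The orbit of the giant: } For large giants, (\ref{main2}) implies $\|O_{n+1}\|^2/\|O_n\|^2\simeq N^2-n^2$ for $n<N$. The M2-brane moves on a circle whose squared radius is proportional to $1-n^2/N^2$~\cite{MST}. In four dimensions the corresponding ratio is $N-n$, and the squared radius of the D3-brane orbit is proportional to $1-n/N$. The norms reproduce the same geometric quantity in both cases.

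\paragraph{Four dimensions: } In the $U(N)$ gauge theory the subdeterminant has squared norm $N!/(N-n)!$. Combining this with eq.~(31) of~\cite{SPO}, its squared overlap with the single-particle state tends to $\nu$ when $n/N\to\nu$. The two states agree only for nearly maximal giants. In six dimensions they agree for giants of every size.

\paragraph{Summary: } At every $N$ and every allowed charge, the subdeterminant is a single particle with probability greater than $\pi/4$. For giant gravitons the probability tends to one.

\section{Discussion}
\label{disc}

We have computed the half-BPS inner product of the $(2,0)$ theory from its chiral algebra, and shown that subdeterminants create the single-particle states at charges of order $N$. One question raised in~\cite{BBNS} is whether a single family of operators describes the graviton at all stages of its growth. In six dimensions, (\ref{main1}) shows that the subdeterminants do so with uniformly bounded error. Several problems are left open:
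\begin{itemize}
\item The exponent in (\ref{big}) suggests that (\ref{main2}) holds whenever $n\gg N^{2/3}$, which is when the membrane is larger than the Planck length. We have not proved this. It would require a version of (\ref{small}) that is uniform in $k$.
\item The norm of a giant exceeds the extrapolation $\CN_n$ of the pointlike result by the factor $4/\pi$. Can this factor be obtained from a one-loop calculation on the M2-brane?
\item It is natural to read each chain in (\ref{K}) as a membrane. A bulk derivation of the measure (\ref{mu}) would make this precise.
\item When only one $x_j$ is non-zero, only chains of length one contribute to (\ref{K}). Does the resulting integral describe fivebrane giants expanding in ${\rm AdS}_7$?
\end{itemize}

\appendix

\section{From nested contours to chains}
\label{deform}

Collapsing nested contours onto Bethe strings is a known method, both for the delta function Bose gas~\cite{HO,BC} and for shuffle algebras~\cite{Negut,Zhu}. In our case there are additional poles at half-integer separations, and we must show that they do not obstruct it.

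\paragraph{Poles on chains: } Restrict a word in holomorphic functions to chains with complex centers. Consider two chains of lengths $j$ and $k$ whose centers differ by $\delta$. We claim that the only singularities are simple poles at
\begin{equation}
\delta\in\tfrac{j-k+1}2+{\mathbb Z}\,,\qquad\tfrac{|j-k|+1}2\le|\delta|\le\tfrac{j+k-1}2\,.
\label{poles}
\end{equation}

The word is a sum over orderings of the points, with a factor $\xi(z_i-z_{i'})$ whenever $z_i$ precedes $z_{i'}$. Poles at $z_i=z_{i'}$ cancel by symmetry. Since $\xi(1)=0$, the points of each chain must appear from left to right.

The remaining poles occur when two chains interlace with spacing $\frac12$. Let $c_1<c_2<\cdots$ be the maximal alternating sequence with this spacing. The pair $(c_i,c_{i+1})$ contributes a pole if $c_{i+1}$ comes first in the ordering, and a zero otherwise. Because $c_i$ precedes $c_{i+2}$, two successive pairs cannot both give poles. So the net order is at most one. There is no pole if the number of pairs is even, which is the case when one chain lies within the span of the other. This proves (\ref{poles}).

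\paragraph{Bounds near cancelling poles: } We will meet functions of the centers $w_a$ that are holomorphic near a contour, but are written as sums of terms with poles at $w_a-w_b\in\frac12{\mathbb Z}$. To bound such a sum, shift $w_a\to w_a+a\,u$. At most $r^2$ small values of $u$ are singular for the individual terms. We can therefore choose a small circle $|u|={\rm const}$ whose distance from all of them is bounded below in terms of $r$ alone. By the maximum principle, a decay estimate for the terms away from their poles holds for the sum everywhere on the contour, with a larger constant. This also justifies the changes of integration order below.

\paragraph{The deformation: } Absorb $\phi$ and $\chi$ into the one-variable functions of $f$ and $g$, giving half of $\chi$ to each, so that they all decay as $z^{-2}$. Open the circles in (\ref{pair}) into downward vertical lines, and shift the origin to $-\gamma$. Then (\ref{chainformula}) follows from this statement. If $f$ and $g=h_1*\cdots*h_n$ are words in functions that are holomorphic and $O(z^{-2})$ in $|\re z|\le2(n-1)$, then
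\begin{equation}
\int_{\re z_i=-2(n-i)}\prod_i\frac{dz_i}{2\pi i}\,h_i(z_i)\;\frac f{\prod_{i<j}\xi(z_j-z_i)}=(-1)^n\int d\mu_n\,fg\,.
\label{lemma}
\end{equation}
With downward contours $w_a=iy_a$, the measure $(-1)^nd\mu_n$ is $\frac1{r!}\,\rho\prod_adw_a/2\pi i$, where
\[
\rho=\prod_a\frac{(-1)^{\lambda_a-1}}{\lambda_a}\prod_{a<b}\frac{4w_{ab}^2-(\lambda_a-\lambda_b)^2}{4w_{ab}^2-(\lambda_a+\lambda_b)^2}\,.
\]

The case $n=1$ is immediate. For $n>1$ write $g=h*g'$ and $z=z_1$. By (\ref{peel}), the inner integrals satisfy the hypotheses for $n-1$. So the left side of (\ref{lemma}) is
\[
(-1)^{n-1}\int d\mu_{n-1}\;g'\int\frac{dz}{2\pi i}\;h(z)\,\frac{f(z,\cdot\,)}{\prod_j\xi(z_j-z)}\,.
\]
For a chain with left end $l$ and right end $l'$, the product telescopes:
\begin{equation}
\prod_j\frac1{\xi(z_j-z)}=\frac{(l'-z)(l-z-\frac12)}{(l'-z+\frac12)(l-z-1)}\,.
\label{tele}
\end{equation}
By (\ref{poles}), $f$ has simple poles in $z$ only at $l-\frac12$ and $l'+\frac12$. The first is cancelled by (\ref{tele}), and the second lies to the right of the imaginary axis. Moving $z$ to that axis, we therefore cross only the poles at $z=l-1$. Either $z$ becomes a new chain of length one, or it extends an old chain to the left.

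Since $\xi(u)\xi(-u)=1-u^{-2}$, a chain contributes
\[
\prod_j\frac1{\xi(z-z_j)\xi(z_j-z)}=\frac{(z-l)(z-l')}{(z-l+1)(z-l'-1)}\,.
\]
Multiplying $\rho$ by this factor for every chain gives the density with a new chain at $z$. For a chain of length $k$, the residue of its factor at $z=l-1$ is $-k/(k+1)$, and taking that residue gives the density with the chain extended. So in each case the integrand is the new density times
\begin{equation}
f\cdot h(z)\,g'\prod_j\xi(z-z_j)\,,
\label{term}
\end{equation}
where $z$ is the left end of one of the new chains.

An extended chain is centered on $\re w=-\frac12$, so we must shift it by $\frac12$. Let its old length be $k$, let another chain have length $j$, and let $\delta$ be the old center of the first minus the center of the second. We need the integrand to be regular for $0\le\re\delta\le\frac12$. The factor (\ref{tele}) of the other chain is
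\[
\frac{(\frac{j+k}2-\delta)(\frac{k-j+1}2-\delta)}{(\frac{j+k+1}2-\delta)(\frac{k-j}2-\delta)}\,.
\]
Its pole at $\delta=\frac{k-j}2$ is cancelled by a zero of the old density $\rho$, which has no poles in the strip. By (\ref{poles}), $g'$ has a pole in the strip only for $j=k$, at $\delta=\frac12$. Likewise $f$ has one only for $j=k+1$, at $\delta=0$. Both are cancelled by the zero at $\delta=\frac{k-j+1}2$. So the shift is free.

Finally, since $\xi(1)=0$, the value of $h*g'$ on chains is the sum of $h(z)g'\prod_j\xi(z-z_j)$ over the left ends $z$. The terms (\ref{term}) therefore add up to $fg$. The factor $1/r!$ accounts for the $r$ possible labels of a new chain. This proves (\ref{lemma}).

\section{Graph expansions and long chains}
\label{graphs}

Write $D=D(1)$. For a series $B$, let $B^{[\phi]}$ be the series whose degree $k$ part is multiplied by $\prod_{i\le k}\phi(z_i)$. This operation respects shuffle products.

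\paragraph{Graphs: } Consider a product $(D^{[\phi_1]})^{*M_1}*\cdots*(D^{[\phi_Q]})^{*M_Q}$. For positive integers $M_q$ it is a sum over colorings, as in (\ref{H}). Write $\xi=1+(\xi-1)$ and $d=1+(d-1)$, and expand. The result is a sum over graphs whose edges carry $\xi-1$ or $d-1$. Both edge factors decay as $u^{-2}$ and have poles only among $0,\pm\frac12$.

The coefficient of a graph is the weighted number of colorings compatible with its edges. It factorizes over connected components, and it is polynomial in the $M_q$ and the $\phi_q(z_i)$. By polynomiality the expansion holds for all values of the $M_q$. If all $\phi_q=1$, the coefficient of a component depends only on $M=\sum M_q$ and vanishes at $M=0$.

Now $P_n/n$ is the term linear in $M$ in the degree $n$ part of $D^{*M}$, so it contains only connected graphs. Using the maximum principle as in Appendix~\ref{deform}, on chains we get
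\[
|P_n|\le C_n\sum_{\rm trees}\;\prod_{(ab)}\frac1{1+y_{ab}^2}\,,
\]
where the trees span the set of chains. Hence (\ref{prob}) has finite mass. The same argument shows that $H_n$ is bounded on chains.

\paragraph{A recursion: } Let $\Sigma=[l,l']$ be a chain of length $s$, and let $Y$ be a set of $k$ further points. Put $\eta(u)=1+1/2u$, so that $\xi(u)=\eta(u)/\eta(u-1)$. Define a series $B_\Sigma=1+\cdots$ by
\[
B_\Sigma(Y)=\frac{P_{s+k}(\Sigma,Y)}{P_s(\Sigma)}\prod_{z\in Y}\beta_\Sigma(z)\,,\qquad\beta_\Sigma(z)=\eta(l-1-z)\,\eta(z-l'-1)\,.
\]
By (\ref{poles}), as a function of the position of $z\in Y$ relative to $\Sigma$, it has poles only at $l-1$ and $l'+1$.

Evaluate the identity $D*\sum P_n=\sum nd_n$ on $(\Sigma,Y)$ with $s\ge2$. The right side vanishes. On the left, the factor $D$ receives either no point of $\Sigma$ or only the point $l$. Let $\Sigma'=[l+1,l']$, and write $\xi(z,\Sigma)=\prod_{w\in\Sigma}\xi(z-w)$. Taking $Y$ empty gives $P_s(\Sigma)=-\xi(l,\Sigma')P_{s-1}(\Sigma')$. Telescoping gives
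\[
\xi(z,\Sigma)\,\beta_\Sigma(z)=\zeta(z-l)\,,\quad
d(z-l)\,\xi(z,\Sigma')\,\beta_\Sigma(z)=1\,,\quad
\xi(l-z)\,\beta_\Sigma(z)=\beta_{\Sigma'}(z)\,.
\]
The identity therefore becomes $D^{[\zeta(z-l)]}*B_\Sigma=D*B_{\Sigma'}$. Together with its reflection under $z\to-z$, this says
\begin{equation}
B_{[l,l']}=G_l*B_{[l+1,l']}=B_{[l,l'-1]}*G'_{l'}\,,
\label{rec}
\end{equation}
where
\[
G_l=(D^{[\zeta(z-l)]})^{-1}*D\,,\qquad G'_{l'}=D*(D^{[\zeta(l'-z)]})^{-1}\,.
\]

Consider any ordered product of factors $G_j^{\pm1}$ and $G_j'^{\pm1}$, and let $\zeta_j$ be the function appearing in the $j$th factor. In a single factor, the coefficient of a nonempty graph vanishes when $\zeta_j=1$. In the product, the coefficient of a connected graph $\Gamma$ is a sum over ways of distributing its vertices among the factors. In degree at most $k$, it is therefore bounded by
\begin{equation}
C_k\,(\epsilon+\dots+\epsilon^k)\,,\qquad\epsilon=\sum_{z\in\Gamma}\sum_j|\zeta_j(z)-1|\,.
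\label{eps}
\end{equation}
This bound is independent of the number of factors. Since $\zeta(u)-1=O(u^{-2})$, infinite products converge.

\paragraph{Solving the recursion: } By (\ref{rec}) and (\ref{eps}), $B_{[l,l']}$ has a limit $B_\infty$ as $l\to-\infty$ and $l'\to+\infty$ in integer steps. Fix a nonempty $Y$ with generic differences, and consider $B_\infty(Y+u)$ as a function of $u$.

It is entire, because the poles have moved off to infinity. It has period one, by translation invariance. It tends to zero as $|\im u|\to\infty$. Indeed $\epsilon\to0$ in this limit, and $B_{[l,l']}(Y+u)\to0$ for fixed ends, since every graph in $P_{s+k}$ joins $\Sigma$ to $Y$.

By Liouville's theorem $B_\infty(Y)=0$, so $B_\infty=1$. Inverting the recursion,
\begin{equation}
B_{[l,l']}=\big(G_{l-1}^{-1}*G_{l-2}^{-1}*\cdots\big)*\big(\cdots*G_{l'+2}'^{-1}*G_{l'+1}'^{-1}\big)\,.
\label{prod}
\end{equation}

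\paragraph{The estimate: } Center $\Sigma$ at the origin, and let $Y$ consist of chains with imaginary centers. Keep $k$ fixed and take $s=n-k$ large. All the factors in (\ref{prod}) refer to points beyond the ends of $\Sigma$, so
\[
\sum_j|\zeta_j(z)-1|\le\frac C{s+|\im z|}\qquad(z\in Y)\,.
\]
Use (\ref{eps}) and the maximum principle once more. Then $|B_\Sigma(Y)|$ is bounded by a finite sum over rooted forests on the chains of $Y$, with a factor $(1+y_{ab}^2)^{-1}$ for each edge and a factor $C_k/(s+|y_a|)$ for each root.

Square this bound and integrate. Each edge gives a constant and each root gives $O(1/s)$, and there is at least one root. Also $|\beta_\Sigma|\ge\frac12$ for large $s$, and the pair factors in (\ref{mu}) are at most one. Since $P_s(\Sigma)^2/s=4^{1-s}q_s$, we conclude that
\[
\Prob_n(\lambda_{\max}=n-k)\le4^{n-1}\cdot4^{1-s}q_s\cdot\frac{C'_k}s\le\frac{C_k}n\,,
\]
which is (\ref{small}).

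\end{document}
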